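\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem{exm}[thm]{Example}
\setlist{itemsep=0pt,topsep=1ex}

\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\cl{\operatorname{cl}}
\newcommand\id{\mathrm{id}}
\newcommand\G{\mathsf{G}}
\newcommand\N{\mathsf{N}}
\newcommand\Lab{\mathsf{L}}
\newcommand\Uthree{\mathsf{U}_3}
\newcommand\GrayCat{\mathbf{GrayCat}}

\title{Smash products of monoidal theories, by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadzihasanovic proved that the tensor product of two pros is the Gray-category
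realised by the smash product of their diagrammatic nerves. We give a short
proof, by showing that the two sides represent the same functor. After smashing,
a composite in a product of two atoms becomes a sequence of operations on the
rows and columns of a grid, and two sorting braids evaluate all such composites
at once. We use no 3-dimensional pasting theorem and no coherence theorem for
Gray-categories, either in the comparison or in the construction of a
realisation functor.
\end{abstract}

\tableofcontents

\section*{Introduction}

A bialgebra is a monoid and a comonoid whose operations commute with each other.
Each of the two structures is governed by a planar theory, or \emph{pro}, but
the equation that expresses their commutation contains a crossing.
Hadzihasanovic \cite{H21} explained where this crossing comes from. He defined a
tensor product $T\otimes S$ of pros, a braided counterpart of the tensor product
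of props \cite{HR}, and proved that it is computed by a smash product of
directed spaces: there is a natural isomorphism
\begin{equation}\label{eq:main}
  \G\bigl(\N T\wedge(\N S)^\circ\bigr)\;\cong\;\Uthree(T\otimes S).
\end{equation}
Here $\N$ takes a pro to its nerve, a diagrammatic set; $(-)^\circ$ reverses
orientations; $\G$ realises a diagrammatic set as a Gray-category; and $\Uthree$
views a braided theory as a Gray-category with one object and one 1-cell.

Much of the work in \cite{H21} goes into showing that a 3-dimensional diagram
has a unique composite in a Gray-category. This involves a linear order on
2-dimensional diagrams, a theorem on simultaneous substitution, frame acyclicity
in dimension 3, and a coherence theorem of Forest and Mimram \cite{FM}. The
left-hand side of \eqref{eq:main} is then computed one skeleton at a time, with
the shapes of its cells read from string diagrams.

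We replace all of this with two observations. The first is that one can present
a Gray-category without knowing that the different composites of a diagram
agree. One simply imposes the equations for all of them, and the result is
visibly functorial.

The second is that, in a smash product, the choice of composite is harmless for
an elementary reason. The only 2-dimensional elements that survive are products
of two edges, and these are arranged in rows and columns. Two of them can cross
only if one lies in an earlier row and a later column than the other. Sorting by
rows therefore untangles any sequence of operations on rows, and likewise for
columns. The passage from one sorting to the other is the braid in the
definition of $T\otimes S$.

As a result, \eqref{eq:main} holds for every functor $\G$ with a presentation of
a certain form, whichever composites appear in its relations
(Theorem~\ref{thm:main}). The functor of \cite{H21} has this form by definition,
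and we also construct one from scratch. We take definitions from \cite{H21}, but
none of its results.

\subsection*{Related work}

The theorem is due to Hadzihasanovic, and we know of no proof other than his.
Our Lemma~\ref{lem:nerve} corresponds to his proof that $\N$ is full and
faithful, and borrows its device of witnessing composites by 3-cells.
Lemma~\ref{lem:schedule} is the 2-dimensional pasting theorem, which goes back
to Power \cite{Power} and Steiner \cite{Steiner}; we include a proof. Describing
the cells of a Gray-category by rewriting sequences follows Forest and Mimram
\cite{FM}; see also Di Vittorio \cite{DV}. Their coherence theorems are not
used. Our sorting braids are instances of the classical positive permutation
braids.

Johnson-Freyd and Reutter \cite{JFR} show, for $(\infty,3)$-categories, that
pointed functors out of the smash square of the walking monad are bialgebras in
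the double loop category. This has the same form as our
Proposition~\ref{prop:univ}, for one pair of theories and in a different model.

\subsection*{Structure of the article}

Section~\ref{sec:structures} fixes notation and lists the facts that we quote.
Section~\ref{sec:nerves} treats nerves and realisations.
Section~\ref{sec:smash} carries out the calculation with rows and columns and
deduces the theorem. Morphisms are composed in diagrammatic order, $f;g$.

\section{The structures involved}\label{sec:structures}

\subsection{Atoms and diagrammatic sets}

\begin{dfn}[Atoms and molecules]
We use the terminology of \cite{H20}. A regular directed complex is a finite
graded poset whose covering relations carry signs $o(y\to x)\in\{-,+\}$, subject
to regularity conditions. A closed subset $W$ has boundaries $\bd{n}{\alpha}W$.
The $n$-dimensional elements of $\bd{n}{\alpha}W$ are those of $W$ that are
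covered in $W$ only with sign $\alpha$. We write $\bd{n}{\alpha}x$ for
$\bd{n}{\alpha}\cl\{x\}$, and omit $n$ when it is $\dim x-1$.

An \emph{atom} has a greatest element, and \emph{molecules} are built from atoms
by pastings $W_1\cp{k}W_2$ along $W_1\cap W_2=\bd{k}{+}W_1=\bd{k}{-}W_2$. A
\emph{map} is a function satisfying $f(\bd{n}{\alpha}x)=\bd{n}{\alpha}f(x)$; it
does not raise dimensions. A \emph{diagrammatic set} is a presheaf on atoms and
maps.

Elements of dimension $0$, $1$, $2$ will be called \emph{vertices},
\emph{edges}, \emph{faces}. An edge $e$ goes from $e^-$ to $e^+$, and
\emph{paths} are directed. We quote the following basic facts from
\cite[Sections 1 and 2]{H20}.
\begin{enumerate}[label=(F\arabic*)]
\item A molecule of dimension $\leq1$ is a path without repeated vertices. The
  input and output of a face are non-empty paths that meet only at their ends.
\item Boundaries of molecules are molecules, and they obey the boundary laws of
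  an $\omega$-category. Thus $\bd{k}{\alpha}\bd{n}{\beta}W=\bd{k}{\alpha}W$ and
  $\bd{n}{\alpha}(W_1\cp{k}W_2)=\bd{n}{\alpha}W_1\cp{k}\bd{n}{\alpha}W_2$ for
  $k<n$, while $W_1\cp{k}W_2$ has $k$-boundaries $\bd{k}{-}W_1$ and
  $\bd{k}{+}W_2$.
\item In a molecule of dimension $\leq2$, each edge is an input of at most one
  face and an output of at most one face.
\item Molecules can be pasted along isomorphic boundaries. If the input and
  output paths of a 2-molecule $W$ meet only at their two ends, there is a
  3-atom with input $W$ and a single face as output.
\end{enumerate}
\end{dfn}

\begin{dfn}[Smash product]\label{dfn:smash}
The dual $V^\circ$ of an atom has all signs reversed, and
$Y^\circ(V)=Y(V^\circ)$. The Gray product $U\otimes V^\circ$ of atoms is the
atom with underlying poset $U\times V$ and signs
\begin{equation}\label{eq:signs}
\begin{aligned}
  o\bigl((x,y)\to(x',y)\bigr)&=o_U(x\to x'),\\
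  o\bigl((x,y)\to(x,y')\bigr)&=(-)^{\dim x+1}\,o_V(y\to y').
\end{aligned}
\end{equation}
For diagrammatic sets, $X\otimes Y^\circ$ is the colimit of the
$U\otimes V^\circ$ over all pairs of cells $U\to X$ and $V\to Y$. If $X$ and $Y$
each have a single 0-cell $\bullet$, then $X\wedge Y^\circ$ is the pushout that
collapses $X\otimes\bullet$ and $\bullet\otimes Y^\circ$ to a point.
\end{dfn}

\subsection{Pros, probs, and Gray-categories}

\begin{dfn}[Pros and probs]
We write monoidal products by juxtaposition or with $\prod$, and the unit as
$I$. A \emph{pro} is a strict monoidal category whose monoid of objects is free
on a set of \emph{sorts}. A morphism of pros is a strict monoidal functor that
sends each sort to a sort or to $I$. \emph{Probs} and their morphisms are the
braided versions.
\end{dfn}

\begin{dfn}[Positive braids]
Take a list of objects in a braided strict monoidal category, and a reordering
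of it. Perform the reordering by adjacent transpositions, with no pair of
entries crossing twice, and compose the corresponding braidings. We call the
result the \emph{positive braid} of the reordering. Two standard facts follow
from the braiding axioms \cite{JS} and Matsumoto's theorem \cite{Mat}.
\begin{enumerate}[label=(B\arabic*)]
\item The positive braid depends only on the reordering. In particular, two
  positive braids compose to a positive braid if no pair is crossed by both.
\item It is natural in each entry. It is unchanged if entries $I$ are deleted,
  or if a block of consecutive entries that stays together and in order is
  merged into one entry.
\end{enumerate}
We write $\sigma$ for the positive braid from a rectangular array, read row by
row, to the same array, read column by column.
\end{dfn}

\begin{dfn}[Tensor product of pros]\label{dfn:tensor}
Let $T$ and $S$ be pros. The braided strict monoidal category $T\otimes S$ is
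generated by strict monoidal functors $-\otimes c$ from $T$ and $a\otimes-$ from
$S$, indexed by the sorts $c$ of $S$ and $a$ of $T$, which agree on the objects
$a\otimes c$. Its relations are the \emph{exchange equations}
\begin{equation}\label{eq:exchange}
  \prod_i(a_i\otimes\psi)\,;\sigma;\prod_l(\varphi\otimes d_l)\,;\sigma^{-1}
  \;=\;
  \sigma;\prod_k(\varphi\otimes c_k)\,;\sigma^{-1};\prod_j(b_j\otimes\psi)
\end{equation}
for all $\varphi\colon a_1\cdots a_n\to b_1\cdots b_m$ and
$\psi\colon c_1\cdots c_p\to d_1\cdots d_q$. Rows are indexed by the first
factor and columns by the second.

The objects of $T\otimes S$ are freely generated by the $a\otimes c$. So it is a
prob, and it has the universal property of the colimit that defines the tensor
product in \cite[Section 5.1]{H21}. Let $I\otimes-$ and $-\otimes I$ be constant
at $I$. A pair of morphisms $f,f'$ of pros then acts by
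$\varphi\otimes c\mapsto f(\varphi)\otimes f'(c)$ and
$a\otimes\psi\mapsto f(a)\otimes f'(\psi)$. With this convention, (B2) shows
that inserting copies of $I$ into the four lists does not change
\eqref{eq:exchange}.
\end{dfn}

\begin{dfn}[Gray-categories]\label{dfn:gray}
A Gray-category is a category enriched in 2-categories with the pseudo Gray
tensor product \cite{GPS}. Their category $\GrayCat$ is cocomplete \cite{Lack},
so they can be presented by generators and relations. Horizontally composable
2-cells $x$ (on the left) and $y$ (on the right) have an invertible
\emph{interchanger} $\chi_{x,y}$, from the composite that performs $x$ first to
the one that performs $y$ first. Interchangers are compatible with whiskering,
and $\chi_{x,y}$ is an identity if $x$ or $y$ is.

For an object $\bullet$ of a Gray-category $K$, the 2-cells
$\id_\bullet\Rightarrow\id_\bullet$ and the 3-cells between them form a braided
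strict monoidal category $\Omega^2(K,\bullet)$, with braiding $\chi$. This
construction identifies Gray-categories with one object and one 1-cell with
braided strict monoidal categories \cite[Theorem 2.16]{CG}. We write $\Uthree P$
for the Gray-category corresponding to a prob $P$. A functor $\Uthree P\to K$ is
therefore an object $\bullet$ together with a braided strict monoidal functor
$P\to\Omega^2(K,\bullet)$.
\end{dfn}

\section{Nerves and realisations}\label{sec:nerves}

\subsection{Schedules}

\begin{dfn}[Schedule]
A \emph{step} at a face $x$ replaces a segment $\bd{}{-}x$ of a path with
$\bd{}{+}x$. A \emph{2-path} is a sequence of consecutive steps, possibly empty.
An \emph{interchange} swaps two consecutive steps that act on disjoint segments.
A \emph{schedule} of a molecule $W$ of dimension $\leq2$ is a 2-path in $W$ from
$\bd{1}{-}W$ to $\bd{1}{+}W$.

Schedules of $W_1$ and $W_2$ can be \emph{pasted} to a schedule of
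$W_1\cp{k}W_2$ for $k\leq1$: perform the first and then the second, whiskering
them with $\bd{1}{-}W_2$ and $\bd{1}{+}W_1$, respectively, if $k=0$.
\end{dfn}

\begin{lem}\label{lem:schedule}
A molecule $W$ of dimension $\leq2$ has a schedule, and any two are related by
interchanges. A schedule uses each face of $W$ exactly once, and it uses $x$
before $y$ whenever an output edge of $x$ is an input edge of $y$.
\end{lem}
\begin{proof}
By induction on $W$, pasting gives a schedule that uses each face once.

Let $u$ and $v$ be 2-paths in $W$ from one path to $\bd{1}{+}W$. We relate them
by induction on the length of $u$. No edge of $\bd{1}{+}W$ is an input of a face
of $W$, so if $u$ is empty then so is $v$. Otherwise $u$ starts with a step at a
face $x$. The edges consumed by this step cannot survive to the end of $v$, and
by (F3) only $x$ can consume them. So the first step of $v$ to touch this
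segment is at $x$. Interchanges bring that step to the front, and the inductive
hypothesis applies to the rest.

Finally, an output edge of $x$ is not in $\bd{1}{-}W$, and only $x$ can produce
it.
\end{proof}

\begin{dfn}[Images of schedules]\label{dfn:images}
A map $f$ sends paths to paths, once collapsed edges are deleted. The image of
the path $\bd{1}{\alpha}x$ joins the two ends of $\bd{1}{\alpha}f(x)$ and lies
inside it, so by (F1) it is that path. Hence $f$ sends 2-paths to 2-paths, once
steps at collapsed faces are deleted. It sends a schedule of $\bd{2}{\alpha}x$
to a schedule of $\bd{2}{\alpha}f(x)$, and an interchange to an interchange or
to an equality.
\end{dfn}

\subsection{The nerve of a pro}

\begin{dfn}[Labelling]
Let $M$ be a strict monoidal category and $U$ an atom. Give each edge of $U$ an
object of $M$, and each face a morphism from the product along its input to the
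product along its output. Every 2-path then has a value in $M$. By
Lemma~\ref{lem:schedule}, all schedules of a molecule have the same value, which
we call the value of the molecule. These data are a \emph{labelling} if
$\bd{}{-}x$ and $\bd{}{+}x$ have the same value for each 3-dimensional $x$.

By \S\ref{dfn:images}, labellings pull back along maps, with collapsed edges
labelled $I$ and collapsed faces labelled by identities. So they are the cells
of a diagrammatic set $\Lab M$. The \emph{nerve} $\N T\subseteq\Lab T$ of a pro
consists of the labellings in which each edge carries a sort or $I$.
\end{dfn}

\begin{comm}
In \cite[Section 4.1]{H21}, a cell of $\N T$ is a functor to $T$ from the
$\omega$-category generated by the molecules of $U$, sending edges to sorts or
$I$. This is the same thing. Such a functor restricts to a labelling, which
determines it. Conversely, given a labelling, send a molecule $W$ to the value
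of $\bd{2}{-}W$. By induction on $W$ and (F2), this is also the value of
$\bd{2}{+}W$. Pasting of schedules then shows that composites are preserved.
\end{comm}

\begin{lem}\label{lem:nerve}
Let $T$ be a pro. Applying a functor to labels gives a bijection between strict
monoidal functors $T\to M$ and morphisms $\N T\to\Lab M$.
\end{lem}
\begin{proof}
The 1-cells of $\N T$ are the sorts and the degenerate 1-cell $I$. A 2-cell is a
triple $(s,\varphi,t)$, where $s,t$ are non-empty lists of sorts and units, and
$\varphi$ is a morphism between their products $|s|$ and $|t|$. Every morphism
of $T$ occurs in such a triple, which gives injectivity.

Let $F\colon\N T\to\Lab M$. It preserves the degenerate 1-cell, so its action on
1-cells extends to a homomorphism on objects. Write $F(s,\varphi,t)$ for the
label it gives to a 2-cell. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item If $|s|=|t|$ is a sort or $I$, then $(s,\id,t)$ is pulled back from a
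  1-cell or the 0-cell, along the map that collapses the face and all edges
  labelled $I$. So $F(s,\id,t)$ is an identity.
\item Paste two 2-cells so that either the output of the first and the input of
  the second are nested, or they overlap in just the last edge of the former and
  the first edge of the latter. In both cases (F4) applies. Labelling the new
  face with the composite in $T$ gives a 3-cell of $\N T$, and its image in
  $\Lab M$ shows that $F$ preserves this composite.
\end{enumerate}
Pasting a cell of kind (i) onto a single edge of $(s,\varphi,t)$ inserts a unit
on either side of that edge. So $F(s,\varphi,t)$ depends only on $\varphi$; call
it $F(\varphi)$. Pasting $(s,\varphi,t)$ with $(t,\varphi',t')$ gives
$F(\varphi;\varphi')=F(\varphi);F(\varphi')$. Pasting $(s,\varphi,tI)$ with
$(Is',\varphi',t')$ along the edge $I$ gives
$F(\varphi\varphi')=F(\varphi)F(\varphi')$. This and (i) show that all
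identities are preserved. We have obtained a strict monoidal functor, and it
induces $F$ because a labelling is determined by its edges and faces.
\end{proof}

\subsection{Realisations in Gray-categories}

\begin{dfn}[Fillings and assignments]
Let $U$ be an atom. For each 3-dimensional $x\in U$, choose schedules
$u_x^\alpha$ of $\bd{}{\alpha}x$. A \emph{rewrite} at $x$ replaces, inside a
2-path, a whiskered copy of $u_x^-$ with the same whiskering of $u_x^+$. A
\emph{3-path} is a sequence of consecutive interchanges and rewrites, which we
call \emph{moves}. A \emph{filling} of an element $z$ is a 3-path from a
schedule of $\bd{2}{-}z$ to a schedule of $\bd{2}{+}z$ that lies in $\bd{3}{-}z$
or in $\bd{3}{+}z$. If $\dim z\leq2$, the only filling is empty.

An \emph{assignment} $F$ on $U$ in a Gray-category $K$ gives a $k$-cell $F(x)$
to each element $x$ of dimension $k\leq3$. For $k=1,2,3$, its source and target
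must be the values of the vertices $x^\mp$, the paths $\bd{}{\mp}x$, and the
2-paths $u_x^\mp$, respectively. Values are computed by whiskering and
composing. A 3-path also has a value, in which each interchange contributes a
whiskered interchanger or its inverse.

A \emph{relation at $z$} is a pair of fillings of $z$ with the same source and
target. An assignment \emph{satisfies} it if the two have the same value.
\end{dfn}

\begin{dfn}[Realisation]
A \emph{realisation} is a colimit-preserving functor $\G$ from diagrammatic sets
to $\GrayCat$, together with choices, for each atom $U$, of schedules
$u^\alpha_x$ and of a set $R_U$ of relations at elements of dimension 3 and 4,
such that:
\begin{enumerate}[label=(R\arabic*)]
\item $\G U$ is presented by the elements of dimension $\leq3$ and the relations
  $R_U$; that is, functors $\G U\to K$ are assignments that satisfy $R_U$.
\item For each 4-dimensional $z$, some relation in $R_U$ compares a filling in
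  $\bd{}{-}z$ with a filling in $\bd{}{+}z$.
\item For a map $f$ of atoms, $\G f$ sends a generator $x$ to an identity if
  $\dim f(x)<\dim x$, and to the generator $f(x)$ otherwise. In dimension 3, the
  generator $f(x)$ is composed with interchanges in $\bd{}{-}f(x)$ and
  $\bd{}{+}f(x)$ that make its boundaries match.
\end{enumerate}
\end{dfn}

\begin{comm}\label{comm:source}
The functor $\G$ of \cite[Section 4.2]{H21} is a realisation, as one reads from
its definition. It has one generator for each element of dimension $\leq3$, with
$u_x^\alpha$ the schedule given by the ``normal 1-order''. It has one relation
for each 4-dimensional $z$, equating a composite of $\bd{}{-}z$ with a composite
of $\bd{}{+}z$. Each of these is defined as a composite of whiskered generators,
interchangers and inverse interchangers, so it is the value of a filling. Maps
act generator by generator, as in (R3), and the functor is extended along
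colimits. We will not need to know which fillings are chosen, nor that the
choice is immaterial.
\end{comm}

\begin{prop}\label{prop:exists}
There is a realisation in which $R_U$ consists of all relations at elements of
dimension 3 and 4.
\end{prop}
\begin{proof}
Choose any schedules and define $\G U$ by (R1). For (R2), we show by induction
that a molecule $W$ of dimension $\leq3$ contains a 3-path from any schedule of
$\bd{2}{-}W$ to any schedule of $\bd{2}{+}W$. By Lemma~\ref{lem:schedule}, one
pair of schedules suffices. An atom takes one rewrite or none. For
$W_1\cp{k}W_2$, perform a 3-path for $W_1$ and then one for $W_2$, directly if
$k=2$, and on the two halves of a pasted schedule if $k<2$.

Let $f\colon U\to U'$ be a map and $F$ an assignment on $U'$ satisfying all
relations. Define $f^*F$ in dimension $\leq2$ as in (R3). For $\dim x=3$, let
$f^*F(x)$ be the common value of all fillings of $f(x)$ from $f(u_x^-)$ to
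$f(u_x^+)$. By \S\ref{dfn:images} and Lemma~\ref{lem:schedule}, there is one of
the form required by (R3).

Take a filling of $z\in U$. Replace each interchange with its image, and each
rewrite at $x$ with a whiskered filling of $f(x)$. Since
$f(\bd{3}{\alpha}z)=\bd{3}{\alpha}f(z)$, the result is a filling of $f(z)$. Its
value under $F$ is the value of the original under $f^*F$. Hence $f^*F$
satisfies all relations, and $(f';f)^*=f'^*f^*$ for any map $f'$ into $U$.
Clearly $\id^*=\id$. So $\G$ is a functor on atoms, and we take its left Kan
extension along the Yoneda embedding.
\end{proof}

\section{The smash product}\label{sec:smash}

From now on, $\G$ is any realisation.

\subsection{Rows and columns}

Fix atoms $U$ and $V$, a Gray-category $K$, and an object $\bullet$ of $K$. Let
$C=\Omega^2(K,\bullet)$.

\begin{dfn}[Squares and prisms]
A \emph{square} in $U\otimes V^\circ$ is a pair $(a,c)$ of edges. A \emph{prism}
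is a pair of a face and an edge, in either order. Every other element of
dimension $\leq3$ has a vertex as one of its coordinates.

By \eqref{eq:signs}, the edges of $U\otimes V^\circ$ run forwards in $U$ and
backwards in $V$. The square $(a,c)$ goes from the vertex $(a^-,c^+)$ to the
vertex $(a^+,c^-)$, and has type
\begin{equation}\label{eq:square}
  (a^-,c)\,(a,c^-)\;\Longrightarrow\;(a,c^+)\,(a^+,c).
\end{equation}

The \emph{word} of a 2-path is the list of the squares at which its steps occur.
A \emph{row} of a word is the subword with a given first coordinate, and a
\emph{column} is the subword with a given second coordinate. A \emph{grid} on
paths $a_1\cdots a_n$ and $c_1\cdots c_p$ is a word that lists each $(a_i,c_k)$
once, with every row and every column in increasing order.
\end{dfn}

\begin{lem}\label{lem:grid}
Let $x\in U$ and $y\in V$ have positive dimension.
\begin{enumerate}[label=(\alph*)]
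\item The word of any schedule of $\bd{2}{\alpha}(x,y)$ is a grid on
  $\bd{1}{\alpha}x$ and $\bd{1}{\alpha}y$.
\item Suppose an interchange in $\cl\{(x,y)\}$ involves squares $(a,c)$ on the
  left and $(a',c')$ on the right. Then there are paths from $a^+$ to $a'^-$ in
  $\cl\{x\}$ and from $c'^+$ to $c^-$ in $\cl\{y\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:signs}, the signs with which $(a,c)$ is covered are those with
which $a$ is covered in $\cl\{x\}$ and those with which $c$ is covered in
$\cl\{y\}$. So the squares in $\bd{2}{\alpha}(x,y)$ are the pairs $(a_i,c_k)$ of
edges of $\bd{1}{\alpha}x$ and $\bd{1}{\alpha}y$. By \eqref{eq:square}, the
outputs of $(a_i,c_k)$ are inputs of $(a_i,c_{k+1})$ and $(a_{i+1},c_k)$, so (a)
follows from Lemma~\ref{lem:schedule}. For (b), the two squares are separated by
a path from $(a^+,c^-)$ to $(a'^-,c'^+)$. Project it onto each factor.
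\end{proof}

\begin{dfn}[Reduced assignment]
An assignment $F$ on $U\otimes V^\circ$ is \emph{reduced} if it sends each
element with a vertex coordinate to $\bullet$ or an iterated identity on it. By
Lemma~\ref{lem:grid}(a), a reduced assignment amounts to objects $F(a,c)$ of $C$
and morphisms
\[
  F(x,c)\colon\prod_iF(a_i,c)\to\prod_jF(b_j,c),\qquad
  F(a,y)\colon\prod_kF(a,c_k)\to\prod_lF(a,d_l)
\]
for faces $x\colon a_1\cdots a_n\Rightarrow b_1\cdots b_m$ of $U$ and
$y\colon c_1\cdots c_p\Rightarrow d_1\cdots d_q$ of $V$.

The value of a 2-path is the product along its word. An interchange of two
squares acts by a braiding if the left square comes first in the word, and by an
inverse braiding otherwise. A rewrite at a prism acts on a consecutive block of
the word. Every other move leaves the word unchanged and acts as an identity.
\end{dfn}

\begin{dfn}[Sorting braids]
Fix a reduced assignment $F$. If the first coordinates in a word $w$ lie on a
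given path, let $\rho_w$ be the positive braid \emph{from} the concatenation of
the rows of $w$, in the order of that path, \emph{to} $w$. If the second
coordinates lie on a given path, let $\kappa_w$ be the positive braid
\emph{from} $w$ \emph{to} the concatenation of its columns.
\end{dfn}

\begin{lem}\label{lem:sort}
Consider a 3-path in $\cl\{(x,y)\}$ with initial word $w$, final word $w'$, and
value $g$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\dim x\leq2$, and the first coordinates of all squares and prisms
  that occur are edges of one path $\bd{1}{\alpha}x=a_1\cdots a_n$. Then rows
  are changed only by rewrites, and
  \[ \textstyle \rho_w;g=\bigl(\prod_i g_i\bigr);\rho_{w'}, \]
  where $g_i$ is the composite of the rewrites in row $i$, performed on that row
  alone.
\item Under the symmetric hypothesis on $y$, columns are changed only by
  rewrites, and
  \[ \textstyle g;\kappa_{w'}=\kappa_w;\bigl(\prod_k g_k\bigr), \]
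  where $g_k$ is the composite of the rewrites in column $k$.
\item For every grid $w$, we have $\rho_w;\kappa_w=\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) and (b) it suffices to treat one move. A rewrite at a prism acts on a
block that lies within one row in case (a), and within one column in case (b).
By (B2), we can merge this block into one entry in both sorting braids, and the
equation is naturality in that entry.

Consider an interchange of two squares. Swapping $w$ and $w'$ if necessary, we
may assume that the left square comes first in $w$, so that $g$ is a single
positive crossing. An atom of dimension $\leq2$ has no directed cycles. So in
case (a), Lemma~\ref{lem:grid}(b) puts the left square in a strictly earlier row
than the right one. The rows are thus unchanged and $\rho_w$ does not cross this
pair, so $\rho_w;g=\rho_{w'}$ by (B1). In case (b), the left square is in a
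strictly later column. The columns are unchanged and $\kappa_{w'}$ does not
cross the pair, so $g;\kappa_{w'}=\kappa_w$.

For (c), suppose $\rho_w$ crosses $(a_i,c_k)$ and $(a_{i'},c_{k'})$, where
$i<i'$. Then $(a_{i'},c_{k'})$ comes first in $w$, which in a grid forces
$k'<k$. So $\kappa_w$ does not cross this pair, and (B1) applies.
\end{proof}

\begin{prop}\label{prop:relations}
A reduced assignment $F$ satisfies $R_{U\otimes V^\circ}$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $F(-,c)$ is a labelling of $U$ in $C$ for each edge $c$ of $V$,
\item $F(a,-)$ is a labelling of $V$ in $C$ for each edge $a$ of $U$, and
\item equation \eqref{eq:exchange} holds for all faces $x$ of $U$ and $y$ of
  $V$, with $F(x,-)$ and $F(-,y)$ in place of $\varphi\otimes-$ and
  $-\otimes\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $z=(x,y)$ have dimension 3 or 4, and let $g$ be the value of a filling of
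$z$ in $\bd{3}{\alpha}z$. We show that $g$ depends only on $\alpha$ and the two
ends of the filling, and we find when it is independent of $\alpha$. If
$\dim z=3$, it always will be. If $\dim z=4$, then by (R2) this independence is
equivalent to the relations at $z$.

\emph{If $x$ or $y$ is a vertex}, there are no squares or prisms, and $g$ is an
identity.

\emph{Suppose $y$ is an edge $c$.} By \eqref{eq:signs}, the prisms in
$\bd{3}{\alpha}z$ are the $(t,c)$ with $t$ a face of $\bd{2}{\alpha}x$. There is
only one column, so Lemma~\ref{lem:sort}(b) applies with trivial sorting braids.
By Lemma~\ref{lem:grid}(a), this column starts as the path $\bd{1}{-}x$ and ends
as $\bd{1}{+}x$. A rewrite at $(t,c)$ performs a step at $t$ on it. So the
rewrites form a schedule of $\bd{2}{\alpha}x$, and $g$ is the value of that
molecule under $F(-,c)$. If $\dim x=2$, this is $F(x,c)$. If $\dim x=3$, it is
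independent of $\alpha$ exactly when the condition for a labelling holds at $x$.
This gives (i).

\emph{If $x$ is an edge}, the same argument with one row gives (ii).

\emph{Suppose $x\colon a_1\cdots a_n\Rightarrow b_1\cdots b_m$ and
$y\colon c_1\cdots c_p\Rightarrow d_1\cdots d_q$ are faces.} The initial word
$u$ is a grid of squares $(a_i,c_k)$, and the final word $v$ is a grid of
squares $(b_j,d_l)$.

Let $\alpha=-$. By \eqref{eq:signs}, the prisms are the $(a_i,y)$ and the
$(x,d_l)$. A rewrite at $(a_i,y)$ turns the row of the $(a_i,c_k)$ into the row
of the $(a_i,d_l)$. A rewrite at $(x,d_l)$ turns the column of the $(a_i,d_l)$
into the column of the $(b_j,d_l)$. No move creates a square $(a_i,c_k)$ or
destroys a square $(b_j,d_l)$, so each of these rewrites occurs exactly once.
Each column rewrite consumes a square created by each row rewrite, so all row
rewrites come first.

Cut the filling after the last row rewrite, at a word $w$, and write $g=g';g''$.
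Lemma~\ref{lem:sort}(a) applies before the cut and Lemma~\ref{lem:sort}(b) after
it:
\[
  \rho_u;g'=\prod_iF(a_i,y)\,;\rho_w,\qquad
  g'';\kappa_v=\kappa_w;\prod_lF(x,d_l).
\]
The rows of $w$ are the outputs of the row rewrites and its columns are the
inputs of the column rewrites, so $w$ is a grid. By Lemma~\ref{lem:sort}(c),
\begin{equation}\label{eq:minus}
  \rho_u;g;\kappa_v=\prod_iF(a_i,y)\,;\sigma;\prod_lF(x,d_l).
\end{equation}

Let $\alpha=+$. Now the prisms are the $(x,c_k)$ and the $(b_j,y)$. By the same
counting, each is used once and the column rewrites come first. Cutting after
the last of them, at a grid $w$ of squares $(b_j,c_k)$, we get
\[
  g';\kappa_w=\kappa_u;\prod_kF(x,c_k),\qquad
  \rho_w;g''=\prod_jF(b_j,y)\,;\rho_v.
\]
Applying Lemma~\ref{lem:sort}(c) to $u$, $w$ and $v$ gives
\begin{equation}\label{eq:plus}
  \rho_u;g;\kappa_v
  =\sigma;\prod_kF(x,c_k)\,;\sigma^{-1};\prod_jF(b_j,y)\,;\sigma.
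\end{equation}
The right-hand sides of \eqref{eq:minus} and \eqref{eq:plus} are the two sides
of \eqref{eq:exchange}, each followed by $\sigma$. This gives (iii).
\end{proof}

\begin{exm}
Let $x$ have two inputs and one output, and $y$ one input and two outputs. For
$\alpha=-$, the word at the cut is a $2\times2$ grid. In it, only $(a_1,d_2)$
and $(a_2,d_1)$ can be interchanged. Their crossing is the one in the bialgebra
equation.
\end{exm}

\subsection{Comparison of universal properties}

\begin{dfn}[Bilabelling]
Let $X$ and $Y$ be diagrammatic sets with a single 0-cell each, and let $C$ be a
braided strict monoidal category. A \emph{bilabelling} of $(X,Y)$ in $C$
consists of morphisms
\[
  F(-,c)\colon X\to\Lab C,\qquad F(a,-)\colon Y\to\Lab C,
\]
indexed by the 1-cells $c$ of $Y$ and $a$ of $X$. They must agree on pairs of
1-cells, take only the labels $I$ and $\id_I$ when the index is degenerate, and
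satisfy \eqref{eq:exchange} for each pair of 2-cells.
\end{dfn}

\begin{prop}\label{prop:univ}
Functors $\G(X\wedge Y^\circ)\to K$ correspond bijectively to pairs of an object
$\bullet$ of $K$ and a bilabelling of $(X,Y)$ in $\Omega^2(K,\bullet)$,
naturally in $X$, $Y$ and $K$.
\end{prop}
\begin{proof}
The functor $\G$ preserves the colimits of \S\ref{dfn:smash}, and sends the
point to the free Gray-category on one object. So a functor
$\G(X\wedge Y^\circ)\to K$ is an object $\bullet$ together with a compatible
family of functors $F_{\xi,\eta}\colon\G(U\otimes V^\circ)\to K$, indexed by
cells $\xi\colon U\to X$ and $\eta\colon V\to Y$. Each of these must be constant
at $\bullet$ on the copies of $U$ and $V^\circ$ that lie over vertices. By (R1),
(R3) and Proposition~\ref{prop:relations}, this means that each $F_{\xi,\eta}$
is a reduced assignment satisfying (i)--(iii).

By Lemma~\ref{lem:sort}, interchanges in the closure of a prism act as
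identities. So by (R3), compatibility with a pair of maps $f,f'$ says that, on
each square or prism $(s,t)$,
\begin{equation}\label{eq:compat}
  F_{f;\xi,\;f';\eta}(s,t)=F_{\xi,\eta}\bigl(f(s),f'(t)\bigr),
\end{equation}
where the right-hand side is read as an identity if the dimension drops.

Given such a family, let $F(-,c)$ send $\xi$ to the labelling $F_{\xi,c}(-,e)$,
where $e$ is the edge of the 1-atom. By \eqref{eq:compat} with $f'=\id$, this is
a morphism $X\to\Lab C$. Taking $f'$ to be the map to the point shows that it is
trivial for degenerate $c$. Define $F(a,-)$ symmetrically. When $f$ and $f'$ are
inclusions, \eqref{eq:compat} gives
\begin{equation}\label{eq:restrict}
  F_{\xi,\eta}(s,t)=F(\xi|_s,\eta|_t),
\end{equation}
where $\xi|_s$ is the restriction of $\xi$ to $\cl\{s\}$, and a cell of
dimension 1 or 2 in $\Lab C$ stands for its top label. By \eqref{eq:restrict}
and (iii), $F$ is a bilabelling, and it determines the family.

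Conversely, given a bilabelling, \eqref{eq:restrict} defines reduced assignments
that satisfy (i)--(iii). To check \eqref{eq:compat}, assume by symmetry that $t$
is an edge. If $f'(t)$ is a vertex, then $(f';\eta)|_t$ is degenerate and both
sides are identities. Otherwise $(f';\eta)|_t$ is the 1-cell $c=\eta|_{f'(t)}$,
and \eqref{eq:compat} says that $F(-,c)$ commutes with pullback along $f$.
Naturality of the bijection is clear from \eqref{eq:restrict}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\G$ be any realisation, for instance the functor of \cite{H21} or that of
Proposition~\ref{prop:exists}. There is an isomorphism of Gray-categories
\[
  \G\bigl(\N T\wedge(\N S)^\circ\bigr)\;\cong\;\Uthree(T\otimes S),
\]
natural in the pros $T$ and $S$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:nerve}, a bilabelling of $(\N T,\N S)$ in $C$ is a family of
strict monoidal functors $T\to C$ and $S\to C$, indexed by the sorts of $S$ and
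of $T$, that agree on pairs of sorts. They must satisfy \eqref{eq:exchange} for
all $\varphi$ and $\psi$, with units inserted in their sources and targets. By
\S\ref{dfn:tensor} the units make no difference, so this is precisely a braided
strict monoidal functor $T\otimes S\to C$. Proposition~\ref{prop:univ} and
\S\ref{dfn:gray} now give
\begin{align*}
  \GrayCat\bigl(\G(\N T\wedge(\N S)^\circ),K\bigr)
  &\cong\coprod_{\bullet\in K}
     \mathbf{BrMonCat}_{\mathrm{str}}\bigl(T\otimes S,\Omega^2(K,\bullet)\bigr)\\
  &\cong\GrayCat\bigl(\Uthree(T\otimes S),K\bigr),
\end{align*}
naturally in $K$. A pair of morphisms $f,f'$ of pros acts on all three sets by
replacing $F(\varphi,c)$ with $F(f(\varphi),f'(c))$ and $F(a,\psi)$ with
$F(f(a),f'(\psi))$, also when a sort is sent to $I$. So the bijections are
natural in $T$ and $S$ as well, and the Yoneda lemma completes the proof.
\end{proof}

\end{document}
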